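# RATIONALITY OF FANO THREEFOLDS OF LARGE DEGREE AND OF VARIETIES WITH CANONICAL CURVE SECTION

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 14J45. Secondary 14E08, 14E30.

## 1. INTRODUCTION

Let $X$ be a complex Fano threefold with canonical singularities, and let $g=h^0(-K_X)-2$ be its genus. We make no assumption on its Gorenstein index, on $\mathbb Q$-factoriality or on its Picard number. In this article we solve the rationality problem for $X$ when $g\ge 10$: it is rational unless it is a smooth cubic threefold or the blow-up of one along a line (see Theorem (4.2)). It follows that **every Fano threefold with canonical singularities and $(-K_X)^3>24$ is rational** (see Corollary (4.3)). Both bounds are sharp.

We also give the birational classification of all varieties, of any dimension and with arbitrary singularities, whose curve section is a canonical curve of genus $g\ge10$ (see Theorem (3.2)). Those with canonical singularities are rational, apart from the same two families of threefolds and the cones over them.

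Threefolds with canonical curve section were introduced by Fano [Fa], largely for the sake of the rationality problem. The smooth ones are classified [IP]. In [CLM] the classification for Picard number one, in all dimensions, is obtained from Gaussian maps. Singular ones are far more numerous, and no classification of them is available.

In the Gorenstein case, rationality has been studied for threefolds with a non-cDV point [P1], for hyperelliptic and trigonal threefolds [PCS], and for terminal threefolds of Picard number one [P2]. The closest earlier result is due to Ciliberto [Ci], who proves that anticanonically embedded Gorenstein canonical Fano threefolds of genus at least 17 are rational. In the non-Gorenstein case, Prokhorov's criteria [P3], [P4] concern terminal $\mathbb Q$-factorial threefolds of Picard number one and Fano index at least two. We know of no earlier criterion in that case which depends only on the degree or the genus.

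The starting point is Fano's idea, also used in [P1] and [Ci], of projecting so that the surface sections become ruled. One then applies adjunction theory, in the form developed in [A], [CaF], [Me], [AT] and [CF]. We project from a four-dimensional linear space, which is either the tangent space at a double point of a threefold or, in higher dimension, a general tangent $\mathbb P^4$. If the projection is generically finite, rationality follows. If it is not, its fibres have degree at most three, and they can be analysed completely.

A non-Gorenstein threefold presents a different difficulty, since its anticanonical map may fail to be generically finite. We show by orbifold Riemann–Roch that an irrational threefold of this kind would contain a large multiple of a pencil in its anticanonical system. We then prove that such a pencil forces rationality (see Theorem (2.5)). The first step of that proof follows the use of Sarkisov links in [A] and [P3]. The rest combines the connectedness theorem with a local intersection inequality on the generic fibre.

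Section 2 contains the two rationality criteria. Varieties with canonical curve section are treated in section 3, and general Fano threefolds in section 4.

## 2. TWO RATIONALITY CRITERIA

Fano varieties with canonical singularities are rationally connected [Z], and rationally connected surfaces are rational. We will also use two standard facts, the first being a form of the negativity lemma.

**(2.1)** Let $W\to X$ be a resolution of a normal projective variety. Let $D$ be a $\mathbb Q$-divisor on $W$ whose components with positive coefficient are all exceptional. If some coefficient of $D$ is negative, then $D$ is not pseudoeffective.

**(2.2)** If the generic fibre of $W\to V$ is a smooth curve of genus zero with a divisor of odd degree, then $W$ is birational to $V\times\mathbb P^1$.

**Lemma (2.3).** *Let $W$ be smooth and projective of dimension $n\ge3$, and let $M$ be big and base point free. Let $W\dashrightarrow W'$ be a finite sequence of birational steps of a $(K_W+(n-2)M)$-minimal model program. Then $W'$ is $\mathbb Q$-factorial and terminal. The transform of $|M|$ consists of Cartier divisors $M'$ and has finite base locus, and $n-2$ general members of it meet in a smooth surface $S'$.*

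*Proof:* We argue by induction on the number of steps. As the base locus is finite, $M'$ is nef. So the next ray $R$ is $K$-negative, and terminality is preserved.

If $M'\cdot R=0$, then $M'$ descends to a Cartier divisor, and the curves of $R$ miss the base locus. If $M'\cdot R>0$, we make $M'$ ample by adding the pull-back of an ample Cartier divisor. By [AT, Theorem 1.1] the step is then a weighted blow-up of a smooth point. In both cases the transform is again Cartier with finite base locus.

The surface $S'$ is Cohen–Macaulay with isolated singularities, hence normal. On a common resolution $\pi:\widetilde W\to W'$ we have
$$K_{\widetilde W}+(n-2)M=\pi^*(K_{W'}+(n-2)M')+\sum a_iE_i,$$
with $a_i>0$ for every $\pi$-exceptional divisor. Restricting to $n-2$ general members of $|M|$ shows that $S'$ is terminal, hence smooth. ∎

We need the following theorem of Ciliberto and Fontanari [CF]. A projective variety of dimension $n\ge3$ whose general surface section $S$ has negative Kodaira dimension is birational to $S\times\mathbb P^{n-2}$, unless it is a cubic hypersurface. The next statement adapts it to linear systems which are not assumed to be birational.

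**Proposition (2.4).** *Let $W$ and $M$ be as in Lemma (2.3). Suppose that $h^0(M)\ge n+4$ and that $K_W+(n-2)M$ is not pseudoeffective. Then $W$ is birational to $S\times\mathbb P^{n-2}$, where $S$ is the intersection of $n-2$ general members of $|M|$. In particular $W$ is rational if it is rationally connected.*

*Proof:* By [BCHM] some minimal model program ends with a Mori fibre space $W'\to T$. Since $M'$ is big, it is relatively ample. On the general fibre $G$ we have $-K_G\equiv\tau M'$ with $\tau>n-2$. The Kobayashi–Ochiai bound $\tau\le\dim G+1$ gives $\dim T\le2$ (see [Fu]).

If $\dim T=2$, then $(G,M')=(\mathbb P^{n-2},\mathcal O(1))$ and $S'\to T$ is birational, so we are done.

If $\dim T=1$, then $(G,M')$ has sectional genus zero, so $G$ is a variety of minimal degree [Fu]. By Tsen's theorem the curve sections of the generic fibre are rational over $\mathbb C(T)$, so the generic fibre has a dense set of rational points. Projecting from general ones shows that it is rational. Hence $W$ is birational to $T\times\mathbb P^{n-1}$, and $S$ is birational to $T\times\mathbb P^1$.

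If $T$ is a point, $S'$ is a smooth del Pezzo surface on which $M'$ is proportional to $-K_{S'}$. By Kawamata–Viehweg vanishing $H^0(W',M')\to H^0(S',M')$ is onto, and $h^0(S',M')\ge6$. The only such polarizations which are not very ample are $-K$ and $-2K$ in degree one and $-K$ in degree two, and these have at most four sections. So $M'$ is very ample on $S'$, and $|M'|$ defines a birational morphism of $W'$. Its image has rational surface sections and is not a hypersurface. It is therefore rational by [CF]. ∎

We now come to the main result of the section.

**Theorem (2.5).** *Let $X$ be a $\mathbb Q$-factorial terminal projective threefold with $-K_X$ nef and big. Let $t:X\dashrightarrow\mathbb P^1$ be a rational map with irreducible general fibre $F$. Then $X$ is rational if one of the following holds:*

*(a) $H^0(-K_X-10F)\ne0$;*

*(b) there are positive integers $e_1,e_2$ with $e_1+e_2\ge10$, and nonzero sections $s_i\in H^0(-K_X-e_iF)$, such that $s_1/s_2\notin\mathbb C(t)$.*

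*Proof:* Suppose that $X$ is irrational. In case (a) put $e_1=10$, and in case (b) assume $e_1\ge e_2$. Thus $e_1\ge5$ in both cases.

Call a $\mathbb Q$-factorial terminal projective model $W$ of $X$ *admissible* if:

- $-K_W$ is big;
- (a) or (b) holds on $W$ for the transform of the pencil;
- for some $m>0$ there is a linear system $\mathcal H\subset|-mK_W|$ without fixed components such that $(W,\frac1m\mathcal H)$ is canonical.

The threefold $X$ is admissible, because $-K_X$ is semiample. Since $K_W+\frac1m\mathcal H\equiv0$, admissibility is preserved by birational contractions onto $\mathbb Q$-factorial terminal threefolds. Hence there is an admissible Mori fibre space $W\to T$.

*Step 1: we may assume $\dim T>0$.* Suppose that $T$ is a point, and write $-K_W\equiv kF$, so that $k\ge5$. Let $c$ be the canonical threshold of the pencil. As $F$ is ample, the pencil has a base curve, so $c\le1$.

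We use the standard Sarkisov link for the pair $(W,cF)$ (see [A], [Co], [P3, §4]). It begins with a terminal extraction $f:\widetilde W\to W$ of a divisor $E$, with
$$K_{\widetilde W}=f^*K_W+\alpha E,\qquad \widetilde F=f^*F-\beta E,\qquad \alpha=c\beta>0.$$
It continues with a small modification $\widetilde W\dashrightarrow\overline W$ to a terminal threefold. It ends with a Mori contraction $\overline W\to\widehat W$, which is either a fibration over a base of positive dimension or contracts a divisor other than $E$.

We have $-K_{\widetilde W}=c\widetilde F+f^*(-K_W-cF)$, with $-K_W-cF$ ample. This shows that $-K_{\widetilde W}$ is big and provides the required system $\mathcal H$. Since $e_i\beta\ge\alpha$, the given sections lift to $\widetilde W$. So $\widetilde W$ and $\overline W$ are admissible.

If $\overline W\to\widehat W$ is a fibration, we are done. Otherwise $\widehat W$ is an admissible Fano threefold of Picard number one, and
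$$-K_{\widehat W}\equiv k\widehat F+(k\beta-\alpha)\widehat E .$$
Thus $k$ has strictly increased. The Fano indices of these threefolds are bounded [Ka], so $k$ takes only finitely many values and the process stops.

*Step 2: $t$ is a morphism on $W$.* The general fibre of $W\to T$ contains a moving curve of anticanonical degree at most 3. Since $-K_W-5F$ is effective, $F$ has degree zero on this curve. So $F$ is pulled back from $T$, and there is nothing more to prove if $T$ is a curve.

Let $T$ be a surface, and let $F$ be the preimage of a curve $\ell$. The singularities of $T$ are Du Val [MP, Theorem 1.2.7]. A divisor in $|-K_W-e_1F|$ has degree two on the fibres. By (2.2) its horizontal part is a prime divisor $N$ of multiplicity one.

Let $\widehat N$ be the minimal resolution of the normalization of $N$, with induced map $\rho:\widehat N\to T$. By adjunction $-K_{\widehat N}-5\rho^*\ell$ is $\mathbb Q$-effective. Also $K_{\widehat N}\ge\rho^*K_T$. Intersecting with the nef class $\rho^*\ell$ gives
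$$-K_T\cdot\ell\ge5\ell^2.$$

Let $\hat\ell$ be the strict transform of $\ell$ on the minimal resolution of $T$, and write $\ell^2=\hat\ell^2+\delta$. Either $\ell$ misses the singular points and $\delta=0$, or $\delta\ge\frac12$. Since $-K_T\cdot\ell\le2+\hat\ell^2$, we obtain $4\hat\ell^2+5\delta\le2$. Hence $\hat\ell^2=\delta=0$, and the pencil has no base points.

*Step 3: the generic fibre.* Let $S$ be the generic fibre of $t:W\to\mathbb P^1$. It is a smooth surface over $\mathbb K=\mathbb C(t)$. It is either a del Pezzo surface of Picard rank one or a conic bundle of relative Picard rank one.

Let $\Delta$ be $\frac1m$ times a general member of $\mathcal H$. As $(W,\frac1m\mathcal H)$ is canonical, $\Delta|_S$ has multiplicity at most 1 at every geometric point. Moreover $-K_S\equiv\Delta|_S$ is nef and big.

A geometrically rational surface over $\mathbb K$ has a rational point, and is rational if $K^2\ge5$ (see [I]). So $1\le K_S^2\le4$. In the conic bundle case there is no section over $\mathbb K$.

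Let $D_i$ be the divisor of the given section of $-K_W-e_iF$. Let $\Delta'$ be a second general divisor like $\Delta$. Put
$$D=\tfrac12(D_1+\Delta')\ \text{ in case (a)},\qquad D=\tfrac12(D_1+D_2)+\tfrac12(e_1+e_2-10)F\ \text{ in case (b)}.$$
Then $D$ is effective and $D\equiv-K_W-5F$.

*Claim* (2.6). *The pair $(S,\frac23D|_S)$ is log canonical.*

*Proof of Claim (2.6):* We omit the restriction to $S$ from the notation. A reduced anticanonical curve is connected with trivial dualizing sheaf. Its singularities are therefore nodes, cusps, tacnodes or ordinary triple points, and its log canonical threshold is at least $\frac23$. If $S$ has Picard rank one, then $K_S$ generates $\operatorname{Pic}S$, so every anticanonical curve over $\mathbb K$ is reduced.

Now let $S$ be a conic bundle. An anticanonical curve over $\mathbb K$ is the sum of a reduced $\mathbb K$-irreducible bisection $N$ and of $v$ geometric fibres, counted with multiplicity. Adjunction gives $p_a(N)=1-v$. Hence $v\le2$, with equality only if $N$ consists of two disjoint conjugate sections.

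So a nonreduced anticanonical curve has the form $N+2\Gamma$, with $N$ of this kind and $\Gamma$ a fibre. Its support has simple normal crossings, so its threshold is $\frac12$. In this situation $-K_S\cdot N=K_S^2-4$. Since $-K_S$ is nef, $K_S\cdot N=0$.

In case (a), $\frac23D=\frac23(\frac12D_1)+\frac13\Delta'$ is a convex combination of log canonical boundaries. In case (b) the same argument works if $D_1$ and $D_2$ are both reduced.

There remains case (b) with, say, $D_1=N+2\Gamma$. By hypothesis $D_2\ne D_1$. If $D_2$ contains $N$, then $D_1+D_2$ has simple normal crossing support and multiplicities at most 3, and we are done.

Otherwise $D_2$ is disjoint from $N$, so it is reduced and contains no fibre. We must check $\frac23\Gamma+\frac13D_2$ at the points of $\Gamma\cap D_2$. At a smooth point of $\Gamma$ it is log canonical by inversion of adjunction, because $D_2\cdot\Gamma=2$. At a node of $\Gamma$, the curve $D_2$ meets each component with multiplicity one. We then have three pairwise transverse smooth branches whose coefficients add up to $\frac53\le2$. This proves the Claim.

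*Step 4: conclusion.* Write $-K_W\equiv A+B$ with $A$ ample and $B$ effective. Let $F_1,F_2$ be distinct fibres of $t$. For small $\varepsilon>0$ we have
$$K_W+\tfrac25D+(\tfrac35-\varepsilon)\Delta+\varepsilon B+F_1+F_2\equiv-\varepsilon A .$$
By the Kollár–Shokurov connectedness theorem the non-klt locus of this pair is connected. It contains $F_1$ and $F_2$, so it dominates $\mathbb P^1$. Letting $\varepsilon\to0$, we see that $\Theta=\frac25D+\frac35\Delta$ is not klt on $S$.

All coefficients of $\Theta|_S$ are smaller than 1, so it fails to be klt at an isolated geometric point $P$. The log canonical threshold at $P$ is computed by a weighted blow-up [Kw]. Hence there are local coordinates with weights $(1,w)$, where $w\ge1$ is rational, for which $\operatorname{ord}\Theta\ge1+w$. Put
$$u=\frac{\operatorname{ord}\Delta}{1+w},\qquad v=\frac{\operatorname{ord}D}{1+w}.$$
Then $2v+3u\ge5$. We have $v\le\frac32$ by Claim (2.6), and $u\le\frac w{1+w}$ because $\operatorname{mult}_P\Delta\le1$.

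It follows that $\frac23\le u<1$ and $w\ge2$. In this range $uv\ge\frac12u(5-3u)\ge1$. The divisors $D$ and $\Delta$ have no common component, so
$$4\ \ge\ K_S^2\ \ge\ (D\cdot\Delta)_P\ \ge\ \frac{\operatorname{ord}D\cdot\operatorname{ord}\Delta}{w}\ \ge\ \frac{(1+w)^2}{w}\ \ge\ \frac92 .$$
This is a contradiction. ∎

## 3. VARIETIES WITH CANONICAL CURVE SECTION

Let $X\subset\mathbb P^{g+n-2}$ be an irreducible variety of dimension $n\ge3$ whose general curve section $C$ is a smooth canonical curve of genus $g\ge10$. Since $C$ is projectively normal, $X$ is normal and arithmetically Gorenstein. We have $-K_X=(n-2)H$ and $H^n=2g-2$, where $H$ is the hyperplane class.

By the classification of smooth Fano threefolds and the known results on their rationality (see [IP]), the irrational ones of genus at least 10 are the following. Their irrationality is the theorem of Clemens and Griffiths [CG].

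**Table (3.1)**

| threefold | $g$ | $(-K)^3$ | Picard number |
|---|---|---|---|
| smooth cubic $V_3\subset\mathbb P^4$ | 13 | 24 | 1 |
| blow-up of $V_3$ along a line | 10 | 18 | 2 |

**Theorem (3.2).** *Let $X$ be as above.*

*(i) If $X$ has canonical singularities, then $X$ is rational, or is a threefold of Table (3.1), or is a cone over such a threefold.*

*(ii) If $X$ does not have canonical singularities, it is birational to $S\times\mathbb P^{n-2}$, where $S$ is its general surface section.*

In (ii) the surface $S$ is ruled or birational to a K3 surface, since it is normal with trivial dualizing sheaf and $H^1(\mathcal O_S)=0$.

We prepare the proof with three lemmas, in which $X$ is assumed to have canonical singularities.

**Lemma (3.3).** *The lines of $X$ through a general point form a family of dimension at most $n-4$. There are none if $n=3$.*

*Proof:* On a resolution $W$, such a line $\ell$ is a free curve with $-K_W\cdot\ell\le n-2$. Its deformations through the point have dimension $-K_W\cdot\ell-2$. ∎

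The next lemma is contained in [PCS] when $n=3$.

**Lemma (3.4).** *If $C$ is trigonal, then $X$ is rational.*

*Proof:* The curve $C$ lies on a smooth surface scroll. So $K_{g-3,1}(X)=K_{g-3,1}(C)\ne0$, and by Green's theorem [G, (3.c.1)] $X$ lies on an $(n+1)$-fold of minimal degree. This is a scroll $S(e_0,\dots,e_n)$ with $e_0\ge\dots\ge e_n\ge0$ and $\sum e_i=g-2$.

Restricting to the surface scroll shows that $X$ has class $3H-(g-4)F$, where $F$ is a ruling. So $X$ is given by a cubic form $\Phi(x_0,\dots,x_n)$ in which the coefficient of $x_ix_jx_k$ is a binary form of degree $e_i+e_j+e_k-(g-4)$.

We look for a singular point of this cubic over $\mathbb C(t)$. If $e_0+2e_n<g-4$, then $(0,\dots,0,1)$ is one. Otherwise
$$e_1+\dots+e_n\le2+2e_n.$$
Since $x_0$ does not divide $\Phi$, we also have $3e_1\ge g-4\ge6$. These inequalities force $g=10$, $e_1=2$, $e_2=\dots=e_n=m$ and $e_0=6-2m$, with $m\le2$ and with $m=0$ if $n\ge4$.

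If $m=2$, then $\Phi$ has constant coefficients. So $X$ is birational to the product of a surface with $\mathbb P^1$, and it is rational. If $m\le1$, the terms of $\Phi$ of degree at least two in $x_2,\dots,x_n$ are $x_0\,q(x_2,\dots,x_n)$, where $q$ has constant coefficients. A nontrivial complex zero of $q$, with $x_0=x_1=0$, is the required singular point.

If the point is double, the cubic is rational over $\mathbb C(t)$, and so $X$ is rational. If it is triple, the cubic is a cone. Then $n\ge4$ by Lemma (3.3), and $X$ is birational to $X'\times\mathbb P^1$, where $X'$ is a general hyperplane section. We conclude by induction on $n$. ∎

If $C$ is not trigonal, then $X$ is cut out by quadrics, by Petri's theorem. In that case $X\cap T_xX$ is a cone with vertex $x$ for every $x\in X$, where $T_xX$ is the embedded Zariski tangent space.

**Lemma (3.5).** *Suppose that $X$ is irrational and cut out by quadrics. Let $\Lambda$ be a linear space of dimension at most 4 such that the projection of $X$ from $\Lambda$ has general fibres of dimension one. Let $\Gamma$ be a component of a general fibre. Then one of the following holds:*

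*(i) $\Gamma$ is a line;*

*(ii) $\Gamma$ is a conic meeting $\Lambda$ in two distinct points, which are general points of one irreducible subvariety $\Sigma\subset X\cap\Lambda$. No linear space lying on $X$ contains $\Sigma$.*

*Proof:* Let $V$ be the image of the projection. Choose smooth models $W\to V'$ of the Stein factorization of $X\dashrightarrow V$. Let $M$ be the pull-back of $\mathcal O_V(1)$, and let $d=M^{n-1}$, computed on $V'$.

A general curve section of $V$ spans a space of dimension at least $g-5$. Since $H-M$ is effective on $W$, we get
$$d\ge g-5,\qquad d\cdot\deg\Gamma=H\cdot M^{n-1}\le H^n=2g-2. \tag{3.6}$$
As $g\ge10$, this gives $\deg\Gamma\le3$. Assume from now on that $\deg\Gamma\ge2$, so that $d\le g-1$.

We first show that $V'$ is rational. This is clear if $n=3$. For $n\ge4$ let $\gamma$ be the genus of the curve cut on $V'$ by $n-2$ general hyperplanes. On this curve $M$ has degree $d$ and at least $g-4$ sections. If $d\le2\gamma-2$, Clifford's theorem gives $2(g-5)\le d\le g-1$, which is false. Hence
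$$(K_{V'}+(n-3)M)\cdot M^{n-2}=2\gamma-2-d<0 .$$
Since $h^0(M)\ge g+n-6\ge n+4$, Proposition (2.4) applies to $V'$ and shows that it is rational.

The curve $\Gamma$ does not lie in a plane contained in $X$, because that plane would lie in the fibre. As $X$ is cut out by quadrics, $\Gamma$ is not a plane cubic. By (2.2) it is not a twisted cubic either.

So $\Gamma$ is a conic. Its plane meets $\Lambda$ in a line, which is not contained in $X$, since otherwise the whole plane would be. By (2.2) the points of $\Gamma\cap\Lambda$ are distinct and are interchanged by monodromy. They sweep out the required variety $\Sigma$. ∎

*Proof of Theorem (3.2):* If $X$ is not canonical, then on a resolution $K_W+(n-2)H$ is exceptional with a negative coefficient. So (ii) follows from (2.1) and Proposition (2.4).

To prove (i), suppose that $X$ is canonical and irrational. By Lemma (3.4) it is cut out by quadrics. For a linear space $\Lambda$, let $M$ be the moving part, on a suitable resolution, of the system of hyperplanes through $\Lambda$. Then (2.1) and Proposition (2.4) give the following.

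**(3.7)** Suppose that $\dim\Lambda\le4$, and that some divisor $E$ over $X$ has discrepancy $a(E)<(n-2)\operatorname{ord}_E I_\Lambda$. Then the projection from $\Lambda$ is not generically finite.

*The case $n\ge4$.* We show that $X$ is a cone. It is then a cone over its general hyperplane section, and (i) follows by induction from the case $n=3$.

Take a general point $x\in X$ and a general flag
$$\{x\}=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_4\subset T_xX .$$
Choose local coordinates at $x$, and give weight 1 to four coordinates along $\Lambda_4$ and weight 2 to the others. The weighted blow-up has discrepancy $2n-5$, and the linear forms vanishing on $\Lambda_4$ have order at least 2. By (3.7) the projection from $\Lambda_4$ is not generically finite.

The projection from $\Lambda_0$ is generically finite, and the fibre dimension rises by at most one at each step of the flag. So Lemma (3.5) applies to some $\Lambda=\Lambda_j$.

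By Lemma (3.3), $X\cap\Lambda$ is the point $x$ or a finite union of lines through $x$, and it is the point $x$ if $j\le3$. This excludes case (ii) of Lemma (3.5). Thus the fibre through a general point $y$ is a line, and it meets $\Lambda$ at a point $z\ne x$ of $X$. In particular $j=4$.

Because the fibres are curves, $z$ is the only point of $\Lambda\cap T_yX$. As $\Lambda$ is general, $P=T_xX\cap T_yX$ has dimension $n-4$, and $z$ is a general point of $P$. Hence $P\subset X$, and so $\langle x,P\rangle\subset X$.

By Lemma (3.3) only finitely many $(n-3)$-planes of $X$ pass through $x$. So $\langle x,P\rangle=\Pi_x$ does not depend on $y$. By symmetry $P=\Pi_x\cap\Pi_y$. The $\Pi_x$ thus form an irreducible family of linear spaces which meet pairwise in codimension one. They cover $X$, so they do not lie in a common $\mathbb P^{n-2}$. Hence they contain a common $\mathbb P^{n-4}$, and $X$ is a cone.

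*The case $n=3$.* We must show that $X$ is smooth. If $p$ is a non-cDV point, there is a crepant divisor centred at $p$ [KM, Theorem 5.35]. The projection from $p$ is generically finite by Lemma (3.3), and this contradicts (3.7). So all singular points are cDV.

Suppose that there is one, say $p$. If the singular locus contains a curve $\Sigma_0$, we take $p$ general on $\Sigma_0$. The point $p$ is a hypersurface double point, and $T_pX\cong\mathbb P^4$.

Let $E$ be an exceptional divisor of the normalized blow-up of $p$. By adjunction $a(E)\le\operatorname{ord}_E\mathfrak m_p$, whereas the linear forms vanishing on $T_pX$ lie in $\mathfrak m_p^2$. By (3.7) the projection from $T_pX$ has fibres of dimension one or two.

In the first case put $\Lambda=T_pX$. In the second let $\Lambda$ be a general hyperplane of $T_pX$. Then Lemma (3.5) applies, and by Lemma (3.3) we are in its case (ii). We keep the notation of its proof. The variety $\Sigma$ is a curve or a surface.

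Suppose that $\Sigma$ is a curve. On $W$ the general conic $\Gamma$ meets an exceptional divisor with centre $\Sigma$. Since $-K_W\cdot\Gamma=2=H\cdot\Gamma$, this divisor is crepant. So $\Sigma$ is one of the finitely many curves in the singular locus, and $p$ was chosen general on such a curve $\Sigma_0$.

Now $\Sigma\subset X\cap T_pX$, so the cone over $\Sigma$ with vertex $p$ lies on $X$. By the generality of $p$, the whole join of $\Sigma_0$ and $\Sigma$ lies on $X$. By Lemma (3.3) this join has dimension at most two. It is therefore a line or a plane, contrary to Lemma (3.5).

Suppose that $\Sigma$ is a surface. It is a component of an intersection of quadrics in $\Lambda$, so its degree $s$ is at most 4. As $X$ is normal, $X\dashrightarrow V'$ is defined at the general point of $\Sigma$, and it maps $\Sigma$ onto $V'$ with degree two. Let $M_\Sigma$ be the pull-back of $M$ to a suitable resolution of $\Sigma$. By (3.6),
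$$M_\Sigma^2=2d\ge10 .$$

The minimal resolution of a general hyperplane section of $X$ is a K3 surface. On it $\Sigma$ cuts an irreducible curve $Z$, with $H\cdot Z=s$ and $Z^2\ge-2$. The conic $\Gamma$ meets $\Lambda$ transversally, so $Z$ has multiplicity one in the fixed part of the system of hyperplanes through $\Lambda$. Therefore
$$M_\Sigma\cdot H\le(H-Z)\cdot Z\le s+2 .$$
The Hodge index theorem on the resolution of $\Sigma$ now gives $M_\Sigma^2\le(s+2)^2/s\le9$, a contradiction. ∎

**Corollary (3.8).** *Let $X$ be an irreducible nondegenerate projective variety of dimension $n\ge3$, codimension $e\ge8$ and degree at most $2e+2$. Then $X$ is birational to $\mathbb P^n$, to $V_3\times\mathbb P^{n-3}$, or to $S\times\mathbb P^{n-2}$, where $S$ is its general surface section.*

*Proof:* Let $\gamma$ be the geometric genus of a general curve section. If $2\gamma-2<\deg X$, Proposition (2.4) applies to a resolution of $X$. Otherwise we are in the equality case of Clifford's theorem. The curve section is then a canonical curve of genus $e+2$, and Theorem (3.2) applies. ∎

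## 4. FANO THREEFOLDS WITH CANONICAL SINGULARITIES

Let $X$ be a terminal threefold with $H=-K_X$ nef and big, and put $h=h^0(-K_X)$. Let $\{(r,b)\}$ be its basket, and let $n_2$ be the number of points of index 2 in the basket. Reid's formulas [R], together with the inequality $-K_X\cdot c_2\ge0$ of [KMMT], give
$$H^3=2h-6+\sum\frac{b(r-b)}r,\qquad \sum\Big(r-\frac1r\Big)\le24 .$$
For $r\ge3$ we have $b(r-b)\le(r^2-1)/4$, since $b$ and $r$ are coprime. Hence
$$H^3\le2h+\frac{n_2}8,\qquad n_2\le16. \tag{4.1}$$

**Theorem (4.2).** *A Fano threefold with canonical singularities and $h^0(-K)\ge12$ is either rational or one of the smooth threefolds of Table (3.1).*

*Proof:* Suppose that the given threefold $X_0$ is irrational. Let $X\to X_0$ be a crepant $\mathbb Q$-factorial terminal model, and use the notation above. Let $W\to X$ be a resolution on which the moving part $M$ of $|-K_X|$ is base point free. Let $V$ be the image of the anticanonical map.

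*Case 1: $\dim V=3$.* By Proposition (2.4), $K_W+M$ is pseudoeffective. By (2.1) it is then linearly equivalent to an effective divisor which is exceptional over $X$.

As in [A], we run a $(K_W+M)$-minimal model program over $X$. It ends with a birational morphism $Z\to X$ such that $K_Z+M'\sim0$. By Lemma (2.3), $Z$ is terminal and Gorenstein, the base locus of $|-K_Z|$ is finite, and its general member is a smooth K3 surface. A complete linear system on a K3 surface has no isolated base points, so $|-K_Z|$ is free.

The anticanonical model $Y$ of $Z$ is thus a Gorenstein canonical Fano threefold of genus at least 10, and $|-K_Y|$ is free. If $-K_Y$ is not very ample, then $Y$ is hyperelliptic of degree at least 18. All such threefolds are rational [PCS, Theorem 1.5 and Proposition 1.10].

So $-K_Y$ is very ample, and $Y$ is in Table (3.1) by Theorem (3.2). As $Y$ is smooth, $Z=Y$, and $X_0$ is the image of $Y$ under a birational morphism. The only nontrivial such morphism is the blow-down onto $V_3$. Hence $X_0$ is in Table (3.1).

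*Case 2: $\dim V=1$.* By Stein factorization $M\sim(h-1)F$, where $F$ is the irreducible general fibre of a map to $\mathbb P^1$. Theorem (2.5)(a) shows that $X$ is rational, a contradiction.

*Case 3: $\dim V=2$.* We may assume that $W\to V$ factors through a morphism $f:W\to V'$ with connected fibres onto a smooth rational surface. Write $M=f^*L$, so that $h^0(L)=h$. Let $d=L^2$, and let $\gamma$ be the genus of a general curve $B\in|L|$. Then $h^0(L|_B)=h-1\ge11$.

If $\gamma=0$, then $L$ maps $V'$ birationally onto a scroll $S(e_1,e_2)$ with $e_1+e_2=h-2\ge10$. Let $F$ be the preimage of a ruling. Then condition (b) of Theorem (2.5) holds, or condition (a) if the scroll is a cone. So $X$ is rational, a contradiction.

If $\gamma=1$, then $V$ is a del Pezzo surface of degree $h-1\ge11$, which is impossible.

So $\gamma\ge2$. Riemann–Roch and Clifford's theorem on $B$ then give $d\ge h$.

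*The general fibre $\Gamma$ of $f$ is rational.* Otherwise $K_{W/V'}$ is pseudoeffective [BP]. The divisor $K_{V'}+L$ moves, since it has $\gamma$ sections. So the push-forward to $X$ of
$$K_W+M=K_{W/V'}+f^*(K_{V'}+L)$$
is the sum of a pseudoeffective class and a nonzero effective divisor. This is absurd, because that push-forward is minus the fixed part of $|-K_X|$.

By (2.2), every divisor on $W$ therefore has even degree on $\Gamma$.

*No exceptional divisor of $W\to X$ meets $\Gamma$.* We have
$$H\cdot\Gamma=2+\sum a(E)\,E\cdot\Gamma ,$$
with all $a(E)>0$. If some $E$ meets $\Gamma$, then (4.1) gives
$$(2+2a(E))\,h\le(H\cdot\Gamma)\,d=H\cdot M^2\le H^3\le2h+\frac{n_2}8 .$$
Hence $n_2>0$ and $a(E)\le n_2/192$. So $E$ lies over a point of index $r\ge192/n_2\ge12$, and the basket contains a point of this index. Then
$$24\ \ge\ \frac32n_2+r-\frac1r\ \ge\ \frac32n_2+\frac{192}{n_2}-1\ >\ 32,$$
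which is false.

Consequently the fixed part of $|-K_X|$ has degree two on $\Gamma$. So it has a component $N$ of multiplicity one which dominates $V'$. Let $\widehat N$ be the minimal resolution of the normalization of $N$. Let $M_N$ be the moving part of the linear system on $\widehat N$ which defines the map to $V$.

By adjunction, $-(K_{\widehat N}+M_N)$ is $\mathbb Q$-effective. Since $M_N$ is nef, we get $(K_{\widehat N}+M_N)\cdot M_N\le0$. So the general member of this system, which is irreducible by Bertini's theorem, has arithmetic genus at most one. But it dominates $B$, whose genus is at least two. This contradiction completes the proof. ∎

**Corollary (4.3).** *Every Fano threefold $X$ with canonical singularities and $(-K_X)^3>24$ is rational.*

*Proof:* Applied to a crepant terminal model, (4.1) gives $24<2h+2$, so $h\ge12$. The threefolds of Table (3.1) have degree at most 24, so Theorem (4.2) shows that $X$ is rational. ∎

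**(4.4)** *Remark.* The bound in Corollary (4.3) is attained by the smooth cubic threefold. Theorems (3.2) and (4.2) fail in genus 9, since a smooth quartic double solid has genus 9 and is irrational [V]. For the cones in Theorem (3.2), rationality amounts to that of $V_3\times\mathbb P^{n-3}$, about which we make no claim.
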